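\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\bN}{\mathbf N}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}

\title[Symbols of Dunkl--Calder\'on commutators]{A characterization of bounded Calder\'on-type commutators in the Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20; Secondary 46E36, 33C52}
\keywords{Calder\'on commutator, Dunkl multipliers, Haj\l asz gradients, maximal truncations}

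\begin{document}

\begin{abstract}
Let $T_j$ and $\mathcal R_j$ be the Dunkl operators and Riesz transforms of a finite reflection group $G$, and let $d\omega$ be the Dunkl measure, of homogeneous dimension $\bN$. Han, Lee, Li, Sawyer and Wu proved that $[M_b,T_i\mathcal R_j]$ is bounded on $L^p(d\omega)$ if $b$ is Lipschitz and $G$-invariant. We determine all $b$ for which this commutator maps $L^p(d\omega)$ to $L^r(d\omega)$, for every $1<p<\infty$ and $0<r<\infty$. For $r=p$ they are exactly the Euclidean Lipschitz functions, with no invariance. For $\bN/(\bN+1)<r<p$ they form the Haj\l asz--Sobolev space $\dot M^{1,q}$ with $1/q=1/r-1/p$. For all other $r$ they are constant. The same holds for every smooth nonlinear Dunkl multiplier that is homogeneous of degree one. The maximal heat truncation obeys the same two-sided bounds, it is of weak type $(1,1)$ exactly for Lipschitz $b$, and the truncations converge almost everywhere and in norm.
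\end{abstract}

\maketitle

\section{Introduction}

Calder\'on's first commutator is the operator on the line with kernel $(b(x)-b(y))/(x-y)^2$. Calder\'on \cite{Cal} proved that it is bounded on $L^p$ when $b$ is Lipschitz. More generally, for homogeneous first-order operators $A$ on $\R^N$, he obtained
\begin{equation}\label{eq:classical}
 \|[M_b,A]f\|_r\lesssim\|\nabla b\|_q\|f\|_p,\qquad \frac1r=\frac1p+\frac1q,
\end{equation}
for $1<p,r<\infty$ and $1<q\le\infty$, where $M_bf=bf$. Exponents $r\le1$ were reached by Coifman and Meyer \cite{CM} and by C.~P. Calder\'on \cite{CP}. The threshold is $r=N/(N+1)$; see Lai \cite{Lai1,Lai2} for endpoint and maximal estimates.

We consider this problem for the operators of Dunkl \cite{Dunkl}. Let $R\subset\R^N$ be a normalized root system with reflections $\sigma_\alpha$ and reflection group $G$, and let $\kappa:R\to[0,\infty)$ be $G$-invariant. Put
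\begin{gather*}
 T_jf(x)=\partial_jf(x)+\sum_{\alpha\in R}\frac{\kappa(\alpha)}2\alpha_j
 \frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle},\\
 d\omega(x)=\prod_{\alpha\in R}|\langle\alpha,x\rangle|^{\kappa(\alpha)}dx,\qquad
 \bN=N+\sum_{\alpha\in R}\kappa(\alpha).
\end{gather*}
All Lebesgue spaces refer to $d\omega$. Let $\F$ be the Dunkl transform, and write $\T_m=\F^{-1}M_m\F$. We call a multiplier $m$ \emph{admissible} if it is smooth on $\R^N\setminus\{0\}$, positively homogeneous of degree one, and not linear. With $\Delta_\kappa=\sum_jT_j^2$, the main examples are $D=(-\Delta_\kappa)^{1/2}$ and $T_i\mathcal R_j$, where $\mathcal R_j=-T_jD^{-1}$. Their multipliers are $|\xi|$ and $\xi_i\xi_j/|\xi|$.

The closest earlier work is that of Han, Lee, Li, Sawyer and Wu \cite{HLLSW}. For $G$-invariant Lipschitz $b$, they proved that $[M_b,D]$ and $[M_b,T_i\mathcal R_j]$ are bounded on $L^p$, $1<p<\infty$. They also showed that the heat truncations of the second commutator are uniformly bounded on $L^2$ and converge weakly. They used invariance both for the product rule and to cancel the singularities on the reflected diagonals, and they left open the description of all symbols with bounded commutator. Commutators of order zero are studied in \cite{HLLW,DHcomm}, and fractional Leibniz rules in \cite{BM}.

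We give that description for all pairs of exponents $1<p<\infty$, $0<r<\infty$. A measurable $g\ge0$ is a \emph{Haj\l asz gradient} of $b\in L^1_{\rm loc}(d\omega)$ if
$$
 |b(x)-b(y)|\le|x-y|\bigl(g(x)+g(y)\bigr)
$$
for all $x,y$ outside a null set. The distance here is Euclidean. For $0<q\le\infty$, let $\|b\|_{\dot M^{1,q}}$ be the infimum of $\|g\|_q$ over such $g$, and let $\|b\|_{\dot M^{1,q}_w}$ be the infimum of $\|g\|_{L^{q,\infty}}$. For $q=\infty$ both are $\frac12\Lip(b)$. Symbols are complex valued and are identified when they agree almost everywhere.

A \emph{profile} of $m$ is a Schwartz function $\psi$ such that
$$
 \psi(0)=0,\qquad\nabla\psi(0)=0,\qquad m(\xi)=\int_0^\infty\psi(s\xi)\frac{ds}{s^2}.
$$
For example, one may take $\psi=m\chi$, where $\chi\in C_c^\infty(\R^N\setminus\{0\})$ is radial and $\int_0^\infty\chi(s\xi)\,ds/s=1$. Fix any profile, let $k_s^\psi$ be the kernel of $\T^\psi_s:=\T_{\psi(s\,\cdot)}$, and set
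\begin{equation}\label{eq:trunc}
 C^b_{a,\Lambda}f(x)=\int_a^\Lambda\!\!\int\bigl(b(x)-b(y)\bigr)k_s^\psi(x,y)f(y)\,d\omega(y)\frac{ds}{s^2},
\end{equation}
and $C^b_*f=\sup_{0<a<\Lambda<\infty}|C^b_{a,\Lambda}f|$. The profile $2\pi^{-1/2}\xi_i\xi_je^{-|\xi|^2}$ gives exactly the heat truncations of \cite{HLLSW}. Limits in $(a,\Lambda)$ are joint limits as $a\to0$ and $\Lambda\to\infty$.

For $r\ge1$, a bounded operator $S:L^p\to L^r$ is a \emph{realization} of $[M_b,\T_m]$ if
$$
 \langle Sf,\phi\rangle=\mathfrak c_b(f,\phi):=\langle b\T_mf,\phi\rangle-\langle bf,\T_{\overline m}\phi\rangle,
 \qquad f,\phi\in C_c^\infty(\R^N).
$$
For $r<1$ the pairing is not available, and we require instead that $C^b_{a,\Lambda}f\to Sf$ almost everywhere for $f\in C_c^\infty$. In both cases a realization is unique. Throughout,
$$
 r_*=\frac{\bN}{\bN+1},\qquad \frac1q=\frac1r-\frac1p\quad(r\le p).
$$

\begin{theorem}\label{thm:main}
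Let $m$ be admissible, $b\in L^1_{\rm loc}(d\omega)$, $1<p<\infty$ and $0<r<\infty$. Then $[M_b,\T_m]$ has a realization $\mathcal C_b:L^p\to L^r$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $r=p$ and $b$ is Lipschitz for the Euclidean distance;
\item[(ii)] $r_*<r<p$ and $b\in\dot M^{1,q}$;
\item[(iii)] $b$ is constant.
\end{enumerate}
In cases {\rm(i)} and {\rm(ii)}, $\|\mathcal C_b\|_{L^p\to L^r}\approx\|b\|_{\dot M^{1,q}}$.
\end{theorem}

In particular $\|[M_b,T_i\mathcal R_j]\|_{L^p\to L^p}\approx\Lip(b)$ for every $b$. Case (ii) includes exponents $q\le1$. Linear multipliers have to be excluded: when $\kappa=0$, every function of $x_2$ commutes with $T_1$.

The second result concerns the truncations and includes $p=1$. Operator norms in it are computed on $L_c^\infty$.

\begin{theorem}\label{thm:trunc}
Let $m$ be admissible, $b\in L^1_{\rm loc}(d\omega)$ and $1\le p<\infty$.
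\begin{enumerate}
\item[(a)] If $p>1$ and $r_*<r\le p$, then
$$\|C_*^b\|_{L^p\to L^r}\approx\sup_{a,\Lambda}\|C^b_{a,\Lambda}\|_{L^p\to L^r}\approx\|b\|_{\dot M^{1,q}}.$$
\item[(b)] If $r_*<r\le p$, then
$$\|C_*^b\|_{L^p\to L^{r,\infty}}\approx\sup_{a,\Lambda}\|C^b_{a,\Lambda}\|_{L^p\to L^{r,\infty}}\approx\|b\|_{\dot M^{1,q}_w}.$$
\item[(c)] If $p>1$ and $r=r_*$, then $\|C_*^b\|_{L^p\to L^{r,\infty}}\lesssim\|b\|_{\dot M^{1,q}}$.
\end{enumerate}
Suppose that the seminorm of $b$ in question is finite. Then, for every $f\in L^p$, the integrals \eqref{eq:trunc} converge absolutely almost everywhere, the upper bound holds for $f$, and $\lim C^b_{a,\Lambda}f$ exists almost everywhere. In case {\rm(a)} the limit is $\mathcal C_bf$ and is also attained in $L^r$.
\end{theorem}

For $1<q<\infty$ the condition on $b$ can be expressed through Dunkl derivatives, understood in the sense of distributions. This gives the analogue of \eqref{eq:classical} together with its converse.

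\begin{corollary}\label{cor:sobolev}
Let $m$ be admissible, $1<p,q<\infty$ and $r>r_*$. Then $[M_b,\T_m]$ has a realization from $L^p$ to $L^r$ if and only if $T_1b,\dots,T_Nb\in L^q$, and in that case
$$\|\mathcal C_b\|_{L^p\to L^r}\approx\sum_{j=1}^N\|T_jb\|_q.$$
\end{corollary}

The Dunkl derivatives cannot in general be replaced by ordinary ones, since the resulting Sobolev norms need not be equivalent \cite[Theorem~8.1]{DHmixed}. Constants depend only on the Dunkl structure, $m$, $\psi$ and the exponents. Proposition~\ref{prop:dimension} shows that the dependence on the Dunkl structure cannot be removed. We do not treat $p=\infty$, and at $r=r_*$ we prove only a sufficient condition for weak type.

Invariance of $b$ is unnecessary because $k_s^\psi$ contains a factor $(1+|x-y|/s)^{-1}$, found by Dziuba\'nski and Hejna \cite{DHnonradial}. For the heat profile this factor is lost if the terms in the explicit formula for the kernel are estimated separately. For radial heat kernels there are two such factors. The spare one lets us run the square function argument of Christ and Journ\'e \cite{CJ} with the single test function $1$, and a factorization of the profile then reaches every $m$. We pass to maximal truncations by the chamber lifting of \cite{HLLSW}, and to $q<\infty$ by the method of exceptional sets and Lipschitz extension of \cite{CP,Lai1,Lai2}.

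The converse rests on a uniform lower bound for the kernel of $\T_m$. We prove it by a compactness argument in which $R$ degenerates to a subsystem. We combine it with the median method \cite{LOR}, in an elementary complex form (compare \cite{WZ}), and with random signs as in Hyt\"onen's work on commutators of order zero \cite{Hyt}.

Section~\ref{sec:prelim} contains the kernel estimates and the real-variable tools. Sufficiency is proved in Sections~\ref{sec:lip} and~\ref{sec:range}. The kernel lower bound is in Section~\ref{sec:nondeg}, and necessity is in Section~\ref{sec:nec}. Section~\ref{sec:last} proves Corollary~\ref{cor:sobolev} and discusses the constants.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Ros} for basic Dunkl theory. The transform $\F$ is unitary on $L^2$, is a bijection of $\mathcal S(\R^N)$, and turns $T_j$ into multiplication by $i\xi_j$. Its kernel $E(-i\xi,x)$ is bounded by one. We write $H_t=e^{t\Delta_\kappa}$, with kernel $h_t$. Some results quoted below are stated for $\kappa>0$. Discarding the roots of multiplicity zero changes neither $T_j$ nor $\omega$ and can only increase the orbit distance, so they apply to $\kappa\ge0$.

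\subsection{Orbit geometry and maximal functions}

Balls are open Euclidean balls, and $\rho(B)$ is the radius of $B$. Let $d=d(x,y)=\min_{\sigma\in G}|x-\sigma y|$. We have
\begin{equation}\label{eq:vol}
 V(x,s):=\omega(B(x,s))\approx s^N\prod_{\alpha\in R}\bigl(|\langle\alpha,x\rangle|+s\bigr)^{\kappa(\alpha)}.
\end{equation}
Hence $(t/s)^N\lesssim V(x,t)/V(x,s)\lesssim(t/s)^{\bN}$ for $s\le t$, and $V(x,s)\approx V(y,s)$ if $d(x,y)\le s$. Write $\langle f\rangle_{t,B}$ for the $L^t$ norm of $f$ with respect to normalized $\omega$ on $B$, and put
$$
 \M_tf(x)=\sup\{\langle f\rangle_{t,B}:B\cap Gx\ne\varnothing\},\qquad\M=\M_1.
$$
These functions are $G$-invariant and lower semicontinuous, and they satisfy the usual maximal inequalities. Let
$$
 P_s(x,y)=V(x,s)^{-1}\bigl(1+d(x,y)/s\bigr)^{-\ell}.
$$
An estimate by $P_s$ is meant to hold for every $\ell$, with a constant depending on $\ell$. Such estimates are stable under interchanging the variables, moving a variable by at most $s$, and composing two kernels. For large $\ell$,
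\begin{equation}\label{eq:P}
 \int P_s(x,y)|f(y)|\,d\omega(y)\lesssim\M f(x),\qquad
 P_s(x,y)\lesssim\frac{\min\{(s/d)^3,d/s\}}{V(x,d)}.
\end{equation}

\subsection{Kernels of Schwartz multipliers}

We use two known bounds. For all multi-indices $\beta,\gamma$,
\begin{equation}\label{eq:heat}
 |\partial_x^\beta\partial_y^\gamma h_{s^2}(x,y)|\lesssim s^{-|\beta|-|\gamma|}\bigl(1+|x-y|/s\bigr)^{-2}P_s(x,y).
\end{equation}
This comes from \cite[Theorem~4.1]{ADH} and \cite[Theorem~3.1]{DHatomic}; see \cite[(2.25)]{DHmixed}. The second bound, \cite[Theorem~4.1]{DHnonradial}, is the case $\beta=\gamma=0$ of the next lemma.

\begin{lemma}\label{lem:schwartz}
For $\varphi\in\mathcal S(\R^N)$,
$$
 |\partial_x^\beta\partial_y^\gamma k_s^\varphi(x,y)|\lesssim s^{-|\beta|-|\gamma|}\bigl(1+|x-y|/s\bigr)^{-1}P_s(x,y).
$$
\end{lemma}

\begin{proof}
By scaling, take $s=1$. The kernel of $(I-\Delta_\kappa)^{-n}$ is $\Gamma(n)^{-1}\int_0^\infty e^{-t}t^{n-1}h_t\,dt$. For large $n$, \eqref{eq:heat} bounds its derivatives of order at most $|\beta|+|\gamma|$ by $(1+|x-y|)^{-1}P_1$. Write
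$$\T_\varphi=(I-\Delta_\kappa)^{-n}\T_{\varphi_1}(I-\Delta_\kappa)^{-n},\qquad\varphi_1\in\mathcal S,$$
and let the derivatives fall on the outer factors. The bound $(1+|x-y|)^{-1}P_1$ holds for the middle factor. It is preserved by composition, since $1+|x-y|\le(1+|x-z|)(1+|z-y|)$.
\end{proof}

We also recall that $\int k_s^\varphi(x,y)\,d\omega(y)=\varphi(0)$ and $T_{j,x}k_s^\varphi=-T_{j,y}k_s^\varphi$.

\subsection{Regularized operators}

For $d(x,y)>0$ let $K(x,y)=\int_0^\infty k_s^\psi(x,y)\,ds/s^2$. Lemma~\ref{lem:schwartz} and \eqref{eq:P} give
\begin{equation}\label{eq:Ksize}
 |K(x,y)|\le\int_0^\infty|k_s^\psi(x,y)|\frac{ds}{s^2}\lesssim\frac1{|x-y|\,V(x,d)}.
\end{equation}
If $h=|x-x'|+|y-y'|\le d/2$, use the size bound for $s<h$ and the gradient bound for $s\ge h$. This gives
\begin{equation}\label{eq:Ksmooth}
 |K(x,y)-K(x',y')|\lesssim\frac h{d^2\,V(x,d)}.
\end{equation}
Moreover $K(tx,ty)=t^{-\bN-1}K(x,y)$ for $t>0$.

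The multipliers $m_{a,\Lambda}(\xi)=\int_a^\Lambda\psi(s\xi)\,ds/s^2$ are uniformly $O(|\xi|)$ and tend to $m$. So $\T_{m_{a,\Lambda}}f\to\T_mf$ uniformly for $f\in C_c^\infty$. It follows that $\T_mf(x)=\int K(x,y)f(y)\,d\omega(y)$ when $d(x,\supp f)>0$, and therefore $K$ does not depend on the profile. It also follows that, for every $b\in L^1_{\rm loc}(d\omega)$,
\begin{equation}\label{eq:form}
 \langle C^b_{a,\Lambda}f,\phi\rangle\longrightarrow\mathfrak c_b(f,\phi),\qquad f,\phi\in C_c^\infty.
\end{equation}

An operator $S$ is \emph{associated} with a kernel $k$ if, for $f\in L_c^\infty$, we have $Sf(x)=\int k(x,y)f(y)\,d\omega(y)$ for almost every $x$ with $d(x,\supp f)>0$. Every realization is associated with
$$K_b(x,y)=\bigl(b(x)-b(y)\bigr)K(x,y).$$
For smooth $f$ this follows from \eqref{eq:Ksize} and \eqref{eq:form}, and for general $f$ by mollification.

\subsection{Chamber lifting and maximal truncations}

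\begin{lemma}\label{lem:CZ}
Let $\Theta_s$ have kernels $\theta_s$ with $|\theta_s|\lesssim P_s$ and
$$
 |\theta_s(x,y)-\theta_s(x',y')|\lesssim\frac hsP_s(x,y),\qquad h=|x-x'|+|y-y'|\le s.
$$
Suppose that an $L^2$-bounded operator is associated with $k=\int_0^\infty\theta_s\,ds/s$. Then
$f\mapsto\sup_{a,\Lambda}|\int_a^\Lambda\Theta_sf\,ds/s|$ is bounded on $L^p$ for $1<p<\infty$ and is of weak type $(1,1)$.
\end{lemma}

\begin{proof}
As above, $|k|\lesssim1/V(x,d)$ and $|k(x,y)-k(x',y')|\lesssim h/(d\,V(x,d))$ for $h\le d/2$. Let $\mathcal C$ be a closed Weyl chamber. For $x,y\in\mathcal C$ and $\sigma,\tau\in G$, one has $d(\sigma x,\tau y)=|x-y|$ and $\omega(B(x,s)\cap\mathcal C)\approx V(x,s)$ \cite[Section~2.2]{HLLSW}. Thus each $k(\sigma x,\tau y)$ is a standard kernel on the doubling space $(\mathcal C,|\cdot|,\omega)$, associated with an $L^2$-bounded operator. On such a space the maximal truncation of a Calder\'on--Zygmund operator has the asserted bounds; see, for example, \cite{HLYY}. Summing over $\sigma,\tau$ gives these bounds for
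$$\sup_a\Bigl|\int_{d(x,y)>a}k(x,y)f(y)\,d\omega(y)\Bigr|.$$
The kernel $\int_a^\infty\theta_s\,ds/s-k\one_{\{d>a\}}$ is $O(1/V(x,a))$ for $d\le a$ and $O((a/d)^3/V(x,d))$ for $d>a$. Its contribution is therefore $O(\M f)$.
\end{proof}

\subsection{Haj\l asz gradients}

We need Haj\l asz's embedding theorem \cite[Theorem~8.7]{Haj} for a measure with doubling exponent $\bN$, in the following form. Suppose that
\begin{equation}\label{eq:p0q0}
 1\le p_0<\infty,\quad0<q_0<\infty,\quad\frac1{p_0}+\frac1{q_0}\le1+\frac1{\bN},\quad(p_0,q_0)\ne(1,\bN).
\end{equation}
If $g$ is a Haj\l asz gradient of $b$, and $b_B$ is the $\omega$-mean of $b$ on $B$, then
\begin{equation}\label{eq:SP}
 \langle b-b_B\rangle_{p_0',B}\lesssim\rho(B)\langle g\rangle_{q_0,2B}.
\end{equation}

\section{Lipschitz symbols}\label{sec:lip}

In this section $\Lip(b)\le1$. The defining formula for $T_jb$ then gives a bounded function, with $\|T_jb\|_\infty\lesssim1$. By mollification, $\int b\,T_j\phi\,d\omega=-\int\phi\,T_jb\,d\omega$ for $\phi\in\mathcal S$.

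\subsection{A square function estimate}

Put $\zeta(\xi)=e^{-|\xi|^2}-e^{-2|\xi|^2}$ and $Q_s=\T_s^\zeta=H_{s^2}-H_{2s^2}$.

\begin{lemma}\label{lem:square}
The operators $\Theta_s=s^{-1}[M_b,Q_s]$ satisfy $\int_0^\infty\|\Theta_sf\|_2^2\,ds/s\lesssim\|f\|_2^2$. The same holds for their adjoints.
\end{lemma}

\begin{proof}
Let $\gamma_s=\Theta_s1=-s^{-1}Q_sb$, and write $\Theta_s=\gamma_sH_{s^2}+Y_s$. By \eqref{eq:heat}, $|\gamma_s|\lesssim1$, and the kernel of $Y_s$ satisfies
\begin{gather*}
 |Y_s(x,y)|\lesssim\bigl(1+|x-y|/s\bigr)^{-1}P_s(x,y),\\
 \int|Y_s(x,y)-Y_s(x,z)|\,d\omega(x)\lesssim\frac{|y-z|}s.
\end{gather*}
For $|y-z|>s$ the second bound follows from the first. Likewise,
$$\int|k_t^\zeta(y,z)-k_t^\zeta(x,z)|\,d\omega(z)\lesssim|x-y|/t.$$

Let $I(x,z)$ be the kernel of $Y_sQ_t$. The integrals of $|I|$ in each variable are uniformly bounded. Since $Y_s1=0$, we may subtract $k_t^\zeta(x,z)$ from $k_t^\zeta(y,z)$, which gives
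$$
 \int|I(x,z)|\,d\omega(z)\lesssim\int|Y_s(x,y)|\frac{|x-y|}t\,d\omega(y)\lesssim\frac st.
$$
Since $Q_t1=0$, we may instead subtract $Y_s(x,z)$ from $Y_s(x,y)$, which gives
$$
 \int|I(x,z)|\,d\omega(x)\lesssim\int\frac{|y-z|}s|k_t^\zeta(y,z)|\,d\omega(y)\lesssim\frac ts.
$$
By Schur's test, $\|Y_sQ_t\|_{2\to2}\lesssim\min\{s/t,t/s\}^{1/2}$. The formula $f=c\int_0^\infty Q_t^2f\,dt/t$ and Plancherel's theorem now give the required estimate for $Y_s$.

Next, $\zeta=-\sum_ji\xi_j\varphi_j$, where $\varphi_j=i\xi_j\int_1^2e^{-t|\xi|^2}dt$. Hence $\gamma_s=\sum_j\T_s^{\varphi_j}(T_jb)$. Fix $B=B(x_0,\rho)$, and split $T_jb$ into its parts inside and outside $\{y:d(x_0,y)<2\rho\}$. Since $\varphi_j(0)=0$, Plancherel's theorem handles the first part. The second contributes $O(s/\rho)$ to $\gamma_s$ on $B$. Therefore
$$\int_0^\rho\!\!\int_B|\gamma_s|^2\,d\omega\frac{ds}s\lesssim\omega(B).$$
The nontangential maximal function of $H_{s^2}f$ is $O(\M f)$. Carleson's embedding theorem for the doubling measure $\omega$ thus gives the estimate for $\gamma_sH_{s^2}$. Finally, $\Theta_s^*=-s^{-1}[M_{\overline b},Q_s]$.
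\end{proof}

\subsection{Maximal estimates and convergence}

\begin{theorem}\label{thm:lip}
If $b$ is Lipschitz, then $C_*^b$ is bounded on $L^p$ for $1<p<\infty$ and is of weak type $(1,1)$, with norms $\lesssim\Lip(b)$. For $f\in L^p$, $1\le p<\infty$, the limit of $C^b_{a,\Lambda}f$ exists almost everywhere.
\end{theorem}

\begin{proof}
For any $\varphi\in\mathcal S$, Lemma~\ref{lem:schwartz} shows that $s^{-1}(b(x)-b(y))k_s^\varphi(x,y)$ satisfies the kernel hypotheses of Lemma~\ref{lem:CZ}. In particular $s^{-1}[M_b,\T_s^\varphi]$ is uniformly bounded on $L^2$.

Take the profile $m\chi$ from the introduction, and write it as $\zeta\varphi\zeta$ with $\varphi=m\chi/\zeta^2\in C_c^\infty$. Then
$$
 s^{-1}[M_b,\T_s^{m\chi}]=\Theta_s\T_s^\varphi Q_s+Q_s\bigl(s^{-1}[M_b,\T_s^\varphi]\bigr)Q_s+Q_s\T_s^\varphi\Theta_s.
$$
Lemma~\ref{lem:square} and the Cauchy--Schwarz inequality give
$$
 \int_0^\infty\bigl|\langle[M_b,\T_s^{m\chi}]f,\phi\rangle\bigr|\frac{ds}{s^2}\lesssim\|f\|_2\|\phi\|_2.
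$$
By \eqref{eq:form}, the commutator has a realization on $L^2$. It is associated with $K_b$, which does not depend on the profile. Lemma~\ref{lem:CZ} therefore gives the maximal estimates for our fixed profile $\psi$.

It is now enough to prove convergence for $f\in C_c^\infty$. The term $b\T_{m_{a,\Lambda}}f$ converges everywhere, so consider $\T_{m_{a,\Lambda}}u$ with $u=bf$. This $u$ is Lipschitz with compact support, so $T_ju\in L^2$ and hence $Du\in L^2$. The scales $s>\Lambda$ contribute $O(\|u\|_\infty/\Lambda)$. With $\eta=m_{1,\infty}-e^{-|\xi|^2}m$, we have
$$
 \T_{m_{a,\infty}}u=H_{a^2}\T_mu+F_a,\qquad F_a=a^{-1}\T_a^\eta u.
$$
The first term converges almost everywhere, since $\T_mu\in L^2$. Also $a\partial_aF_a=a^{-1}\T_a^{\widetilde\eta}u$, where $\widetilde\eta=2|\xi|^2e^{-|\xi|^2}m-\psi$. Both $\eta$ and $\widetilde\eta$ are $O(|\xi|^2)$ at zero and decrease rapidly at infinity. Hence
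$$
 \int_0^\infty\bigl(\|F_a\|_2^2+\|a\partial_aF_a\|_2^2\bigr)\frac{da}a\lesssim\|Du\|_2^2.
$$
For almost every $x$, the function $t\mapsto F_{e^t}(x)$ thus lies in $W^{1,2}(\R,dt)$, and so it tends to zero as $t\to-\infty$.
\end{proof}

\section{Symbols with integrable gradient}\label{sec:range}

\begin{lemma}\label{lem:good}
Assume \eqref{eq:p0q0}. Let $g$ be a Haj\l asz gradient of $b$, let $\mu,\nu>0$, and suppose that
$$E=\{\M_{q_0}g>\mu\}\cup\{\M_{p_0}f>\nu\}$$
has finite measure. Then there is a function $\widetilde b$ with $\Lip(\widetilde b)\lesssim\mu$ and $\widetilde b=b$ almost everywhere on $F=\R^N\setminus E$, such that
$$
 J(x)=\int_0^\infty\!\!\int|(b-\widetilde b)(y)\,k_s^\psi(x,y)f(y)|\,d\omega(y)\frac{ds}{s^2}
$$
satisfies $\int_FJ\,d\omega\lesssim\mu\nu\,\omega(E)$.
\end{lemma}

\begin{proof}
The set $F$ is closed, nonempty and $G$-invariant. For $z\in F$, \eqref{eq:SP} gives $|b_{B(z,\rho)}-b_{B'}|\lesssim\rho\mu$ for every ball $B'\subset B(z,\rho)$ of radius at least $\rho/2$. By telescoping, $\widetilde b(z)=\lim_{\rho\to0}b_{B(z,\rho)}$ exists at every point of $F$, and $|\widetilde b(z)-b_{B(z,\rho)}|\lesssim\rho\mu$. The same comparison shows that $\widetilde b$ is $C\mu$-Lipschitz on $F$. It equals $b$ at Lebesgue points. Extend it to a $C\mu$-Lipschitz function on $\R^N$. By \eqref{eq:SP} and H\"older's inequality,
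\begin{equation}\label{eq:local}
 \int_{B(z,\rho)}|(b-\widetilde b)f|\,d\omega\lesssim\rho\mu\nu\,V(z,\rho),\qquad z\in F,\ \rho>0.
\end{equation}

Let $\delta(y)$ be the Euclidean distance from $y$ to $F$. By invariance, $d(x,y)\ge\delta(y)$ for $x\in F$. Using \eqref{eq:Ksize} and summing over orbit annuli, we get
\begin{align*}
 \int_FJ\,d\omega&\lesssim\int_E|(b-\widetilde b)f|(y)\int_{d(x,y)\ge\delta(y)}\frac{d\omega(x)}{d\,V(y,d)}\,d\omega(y)\\
 &\lesssim\int_E\frac{|(b-\widetilde b)f|}\delta\,d\omega.
\end{align*}
The function $\delta$ is bounded, because $\omega(E)<\infty$ and $V(y,\rho)\gtrsim\rho^{\bN}$. Choose disjoint balls $B_l=B(y_l,\delta(y_l)/10)\subset E$ such that the balls $5B_l$ cover $E$. On $5B_l$ we have $\delta\approx\delta(y_l)$, and $5B_l\subset B(z_l,2\delta(y_l))$ for some $z_l\in F$. By \eqref{eq:local}, the last integral is $\lesssim\mu\nu\sum_l\omega(B_l)\le\mu\nu\,\omega(E)$.
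\end{proof}

\begin{proposition}\label{prop:upper}
The upper bounds for $C_*^b$ and the convergence assertions of Theorem~\ref{thm:trunc} hold. In case {\rm(a)}, the limit operator is a realization of $[M_b,\T_m]$.
\end{proposition}

\begin{proof}
For $q=\infty$, the upper bounds and almost everywhere convergence are in Theorem~\ref{thm:lip}. Let $q<\infty$. Choose $(p_0,q_0)$ satisfying \eqref{eq:p0q0} as follows: $p_0<p$ and $q_0<q$ in case (a); $p_0=p$ and $q_0<q$ in case (b); $(p_0,q_0)=(p,q)$ in case (c). Normalize $\|f\|_p=1$. Let $g$ be a gradient of norm one in $L^q$, or in $L^{q,\infty}$ in case (b).

For $\lambda>0$, apply Lemma~\ref{lem:good} with $\mu=\lambda^{r/q}$ and $\nu=\lambda^{r/p}$, and write $E_\lambda$ for $E$. Then $\mu\nu=\lambda$ and $\mu^q=\nu^p=\lambda^r$. The maximal inequalities give $\omega(E_\lambda)\lesssim\lambda^{-r}$ in all three cases. For almost every $x\notin E_\lambda$,
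\begin{equation}\label{eq:split}
 C^b_{a,\Lambda}f(x)=C^{\widetilde b}_{a,\Lambda}f(x)-\int_a^\Lambda\T_s^\psi\bigl((b-\widetilde b)f\bigr)(x)\frac{ds}{s^2},
\end{equation}
and the last integral converges absolutely on $(0,\infty)$, with bound $J(x)$. Consequently,
\begin{equation}\label{eq:distribution}
 \omega\{C_*^bf>2\lambda\}\lesssim\omega(E_\lambda)+\omega\{C_*^{\widetilde b}f>\lambda\}.
\end{equation}
By Theorem~\ref{thm:lip}, the last term is $\lesssim(\mu/\lambda)^p=\lambda^{-r}$. This proves the bounds in (b) and (c). Formula \eqref{eq:split} also shows that the truncations are defined and converge almost everywhere off $E_\lambda$. Since $\omega(E_\lambda)\to0$ as $\lambda\to\infty$, they converge almost everywhere.

In case (a), split $f$ at height $\nu$, and use the weak $(1,1)$ and $L^{2p}$ bounds of Theorem~\ref{thm:lip}. This gives
$$
 \omega\{C_*^{\widetilde b}f>\lambda\}\lesssim\nu^{-1}\int_{|f|>\nu}|f|\,d\omega+\nu^{-2p}\int_{|f|\le\nu}|f|^{2p}\,d\omega.
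$$
Integrate \eqref{eq:distribution} against $d(\lambda^r)=d(\mu^q)=d(\nu^p)$. We obtain
$$\|C_*^bf\|_r^r\lesssim\|\M_{q_0}g\|_q^q+\|\M_{p_0}f\|_p^p+\|f\|_p^p\lesssim1.$$
For all $q\le\infty$, convergence in $L^r$ follows by dominated convergence. The limit is a realization, by definition if $r<1$ and by \eqref{eq:form} if $r\ge1$.
\end{proof}

\section{Non-degeneracy of the kernel}\label{sec:nondeg}

This is the only section that uses the nonlinearity of $m$ directly.

\begin{proposition}\label{prop:nondeg}
There is $c>0$ such that, for every $x\in\R^N$ and $\rho>0$, some $y$ satisfies
$$
 d(x,y)\ge c\rho,\qquad|K(x,y)|\ge\frac c{\rho\,V(x,\rho)}.
$$
\end{proposition}

\begin{proof}
By homogeneity we may take $\rho=1$. If the assertion fails, there are points $x_n$ such that
\begin{equation}\label{eq:contra}
 V(x_n,1)|K(x_n,y)|\le1/n\qquad\text{whenever }d(x_n,y)\ge1/n.
\end{equation}

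\emph{Step 1: the limiting root system.} Pass to a subsequence along which each $\langle\alpha,x_n\rangle$ converges in $[-\infty,\infty]$. The roots with finite limit form a possibly empty root system $R'=R\cap\operatorname{span}R'$. Primes will denote the objects on $\R^N$ attached to $(R',\kappa|_{R'})$. Write $x_n=z_n+u_n$, with $z_n\perp R'$ and $u_n\in\operatorname{span}R'$. Then $u_n$ tends to a point $u_\infty$, and $|\langle\alpha,z_n\rangle|\to\infty$ for $\alpha\notin R'$.

We claim that $|\sigma z_n-z_n|\to\infty$ for $\sigma\notin G'$. Otherwise, along a subsequence, $z_n$ stays at bounded distance from points fixed by $\sigma$. For large $n$, only roots of $R'$ are orthogonal to such a point. The stabilizer of a point is generated by the reflections that fix it \cite[Section~1.12]{Hum}, so $\sigma\in G'$, a contradiction.

The function
$$v_n(x)=\prod_{\alpha\notin R'}|\langle\alpha,z_n+x\rangle|^{\kappa(\alpha)}$$
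is $G'$-invariant. Moreover $v_n/v_n(0)\to1$ and $\nabla\log v_n\to0$ locally uniformly. By the claim and \eqref{eq:vol}, for $x,y$ in a fixed compact set, large $n$, and all $s>0$,
\begin{equation}\label{eq:compare}
 d(z_n+x,z_n+y)=d'(x,y),\qquad V(z_n+x,s)\gtrsim v_n(0)V'(x,s).
\end{equation}

\emph{Step 2: convergence of the operators.} The map $U_nf=v_n^{1/2}f(z_n+\cdot)$ is unitary from $L^2(d\omega)$ onto $L^2(d\omega')$. Let $\phi\in C_c^\infty$. For large $n$, the function $\phi_n=U_n^{-1}\phi$ is in $C_c^\infty$, and
$$
 U_nT_j\phi_n=T_j'\phi-\tfrac12(\partial_j\log v_n)\phi
 +\sum_{\alpha\notin R'}\frac{\kappa(\alpha)}2\alpha_j\,U_n\frac{\phi_n-\phi_n\circ\sigma_\alpha}{\langle\alpha,\cdot\rangle}.
$$
For $\alpha\notin R'$, $|\langle\alpha,\cdot\rangle|$ tends uniformly to infinity on $\supp\phi_n$ and on its reflection in $\alpha^\perp$. Hence $U_nT_jU_n^{-1}\phi\to T_j'\phi$ in $L^2(d\omega')$.

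The operators $A_n=iU_nT_jU_n^{-1}$ and $A=iT_j'$ are self-adjoint, and $C_c^\infty$ is a core for $A$. The identity
$$(A_n\pm i)^{-1}(A\pm i)\phi-\phi=(A_n\pm i)^{-1}(A-A_n)\phi$$
gives strong resolvent convergence. By Trotter's theorem \cite[Theorem~VIII.21]{RS}, $U_ne^{tT_j}U_n^{-1}\to e^{tT_j'}$ strongly for each real $t$. Euclidean Fourier inversion expresses $\T_s^\psi$ as an absolutely convergent integral of the operators $e^{t_1T_1}\cdots e^{t_NT_N}$. Therefore $U_n\T_s^\psi U_n^{-1}\to(\T_s^\psi)'$ strongly.

\emph{Step 3: convergence of the kernels.} By Lemma~\ref{lem:schwartz} and \eqref{eq:compare}, on compact sets the functions $v_n(0)k_s^\psi(z_n+x,z_n+y)$ are $O(P_s'(x,y))$, uniformly in large $n$ and in $s$. For fixed $s$ they are equicontinuous. Step 2 identifies their weak limit as $(k_s^\psi)'$, so they converge locally uniformly. Dominated convergence in $s$ gives
$$
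 v_n(0)K(x_n,z_n+y)\longrightarrow K'(u_\infty,y)\qquad\text{if }d'(u_\infty,y)>0.
$$
By \eqref{eq:contra} and \eqref{eq:compare}, this limit is zero. By homogeneity, $K'(tu_\infty,y)=0$ whenever $t>0$ and $d'(tu_\infty,y)>0$. Letting $t\to0$, we get $K'(0,y)=0$ for all $y\ne0$.

\emph{Step 4: contradiction.} The tempered distribution
$$\phi\mapsto\T_m'\phi(0)=c\int m\,\F'\phi\,d\omega'$$
is therefore supported at the origin. It is a finite combination of the functionals $\partial^\beta\phi(0)$. By the inversion formula, each of these is the integral of $\F'\phi$ against a constant multiple of $\partial_x^\beta E'(i\xi,x)|_{x=0}$, which is a polynomial in $\xi$. Since $\F'$ maps $\mathcal S$ onto itself, $m$ is a polynomial. By homogeneity it is linear, which was excluded.
\end{proof}

\begin{lemma}\label{lem:test}
There is a constant $L$ such that, for every $b\in L^1_{\rm loc}(d\omega)$ and every ball $B$, one can find $c_B\in\mathbb C$ and two sets $F_B^\pm\subset LB$, at positive orbit distance from $B$, with
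$$
 \frac{|b(x)-c_B|}{\rho(B)}\lesssim\max_\pm\Bigl|\int_{F_B^\pm}K_b(x,y)\,d\omega(y)\Bigr|,\qquad x\in B.
$$
\end{lemma}

\begin{proof}
Let $B=B(x_0,\rho)$. Apply Proposition~\ref{prop:nondeg} at $x_0$ with radius $A\rho$, where $A$ is large. Call the resulting point $y_0$, and put $K_0=K(x_0,y_0)$ and $\widetilde B=B(y_0,\rho)$. By \eqref{eq:Ksize}, $|x_0-y_0|\lesssim A\rho$. By \eqref{eq:Ksmooth}, $|K-K_0|\lesssim A^{-1}|K_0|$ on $B\times\widetilde B$. Fix $A$ so large that $d>\rho$ and $|K/K_0-1|\le1/10$ on this set. Then $\widetilde B\subset LB$ and $|K_0|\,\omega(\widetilde B)\gtrsim1/\rho$.

Let the real and imaginary parts of $c_B$ be medians of those of $b$ on $\widetilde B$. Consider the distribution of $b-c_B$ on $\widetilde B$, normalized to have mass one. If a closed coordinate quadrant has mass less than $1/4$, both of its neighbours have mass at least $1/4$. Hence there are opposite closed quadrants $\pm\mathsf Q$ such that both sets
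$$F_B^\pm=\{y\in\widetilde B:c_B-b(y)\in\pm\mathsf Q\}$$
have measure at least $\omega(\widetilde B)/4$.

Let $x\in B$ and $z=b(x)-c_B$. For one choice of sign, $z$ and $\pm\mathsf Q$ lie in a common sector of opening $3\pi/4$. Let $e$ be its unit bisector. For $y\in F_B^\pm$ and $v=c_B-b(y)$,
$$
 \operatorname{Re}\Bigl(\overline e\,(z+v)\frac{K(x,y)}{K_0}\Bigr)\ge\Bigl(\cos\frac{3\pi}8-\frac1{10}\Bigr)(|z|+|v|)\ge\frac{|z|}4.
$$
Integration over $F_B^\pm$ proves the lemma.
\end{proof}

\section{Necessity of the symbol conditions}\label{sec:nec}

Let $1\le p<\infty$ and $0<r<\infty$, and let $X$ be $L^r$ or $L^{r,\infty}$. In this section we assume that there are linear operators $S_n$ on $L_c^\infty$ such that
\begin{equation}\label{eq:H}
\begin{gathered}
 \|S_nf\|_X\le\mathsf A\|f\|_p,\\
 S_nf(x)\longrightarrow\int K_b(x,y)f(y)\,d\omega(y)\quad\text{for a.e. $x$ with }d(x,\supp f)>0.
\end{gathered}
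\end{equation}
A realization gives a constant sequence of this kind. If the truncations are uniformly bounded, one can take $S_n=C^b_{1/n,n}$.

\subsection{Testing on finitely many balls}

\begin{lemma}\label{lem:signs}
For finitely many balls $B_l$ and numbers $a_l>0$,
$$
 \Bigl\|\max_la_l\frac{|b-c_{B_l}|}{\rho(B_l)}\one_{B_l}\Bigr\|_X\lesssim\mathsf A\Bigl\|\sum_la_l\one_{B_l}\Bigr\|_p.
$$
\end{lemma}

\begin{proof}
Let $f=\sum_{l,\pm}\epsilon_{l,\pm}a_l\one_{F_{B_l}^\pm}$, with independent random signs. For $\phi\ge0$, doubling gives $\int_{LB_l}\phi\,d\omega\lesssim\int_{B_l}\M\phi\,d\omega$. By duality,
$$\|f\|_p\le2\Bigl\|\sum_la_l\one_{LB_l}\Bigr\|_p\lesssim\Bigl\|\sum_la_l\one_{B_l}\Bigr\|_p.$$
Put $W_n=\max_{l,\pm}a_l|S_n\one_{F_{B_l}^\pm}|$. At each point, $|S_nf|\ge W_n$ with probability at least $1/2$; to see this, change the sign of a largest term. Hence
$$\omega\{W_n>t\}\le2\,\mathbb E\,\omega\{|S_nf|>t\},$$
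and so $\|W_n\|_X\lesssim\mathsf A\|\sum_la_l\one_{B_l}\|_p$. Now apply Fatou's lemma and Lemma~\ref{lem:test}.
\end{proof}

\subsection{Construction of a gradient}

Fix $\varepsilon\in(0,1/2)$ such that $\omega(B')>2\varepsilon\,\omega(B)$ whenever $B'\subset B$ and $\rho(B')=\rho(B)/2$. Let $o(B)$ be the least $t\ge0$ for which
$$
 \omega\{x\in B:|b(x)-c_B|>t\rho(B)\}\le\varepsilon\,\omega(B),
$$
and set $b^\#(x)=\sup_{B\ni x}o(B)$. This function is lower semicontinuous.

\begin{lemma}\label{lem:chain}
If $x\ne y$ are Lebesgue points of $b$ and $\rho=|x-y|$, then
$$
 |b(x)-b(y)|\lesssim\rho\sup\{o(B):B\subset B(x,2\rho),\ x\in B\text{ or }y\in B\}.
$$
In particular, a constant multiple of $b^\#$ is a Haj\l asz gradient of $b$.
\end{lemma}

\begin{proof}
We may assume that the supremum is finite. If $B'\subset B$ has half the radius of $B$, some point of $B'$ lies outside the exceptional sets of both balls. Thus
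$$|c_B-c_{B'}|\le\rho(B)\bigl(o(B)+o(B')\bigr).$$
Also $|c_B-b(x)|\le\rho(B)o(B)+2\langle b-b(x)\rangle_{1,B}$. Hence $c_{B(x,t)}\to b(x)$ as $t\to0$, and similarly at $y$. Telescope from $B(x,2\rho)$ along the balls $B(x,2^{-n}\rho)$ and along the balls $B(y,2^{-n}\rho)$, $n\ge0$.
\end{proof}

\begin{proposition}\label{prop:lower}
Assume \eqref{eq:H}.
\begin{enumerate}
\item[(i)] If $r\le p$, then $\|b\|_{\dot M^{1,q}}\lesssim\mathsf A$ when $X=L^r$, and $\|b\|_{\dot M_w^{1,q}}\lesssim\mathsf A$ when $X=L^{r,\infty}$.
\item[(ii)] If $r>p$, or if $r\le r_*$ and $X=L^r$, then $b$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:signs} with one ball gives $o(B)\lesssim\mathsf A\,\omega(B)^{1/p-1/r}$. For $r=p$, this proves (i). For $r>p$, Lemma~\ref{lem:chain} gives
$$|b(x)-b(y)|\lesssim\mathsf A|x-y|\,V(x,2|x-y|)^{1/p-1/r}.$$
So $b$ has a locally Lipschitz representative with zero derivative, and it is constant.

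Let $r<p$. Choose compact sets $Z_j\subset\{b^\#>2^j\}$, $j\in\mathbb Z$, all but finitely many of them empty. By Vitali's lemma there are finite families $\mathcal B_j$ of disjoint balls with $o(B)>2^j$, whose unions $\Omega_j$ satisfy $\omega(Z_j)\lesssim\omega(\Omega_j)$. We take $\mathcal B_j$ empty if $Z_j$ is empty. The set
$$\Omega_j^*=\bigcup_{B\in\mathcal B_j}\{x\in B:|b(x)-c_B|>2^j\rho(B)\}$$
has measure at least $\varepsilon\,\omega(\Omega_j)$. Applied to one family $\mathcal B_j$, Lemma~\ref{lem:signs} gives
$$2^j\omega(\Omega_j)^{1/r}\lesssim\mathsf A\,\omega(\Omega_j)^{1/p}.$$
By inner regularity, $\|b^\#\|_{L^{q,\infty}}\lesssim\mathsf A$.

If $X=L^r$, apply the lemma to all the families together, with weight $2^{jq/p}$ on $\mathcal B_j$. Put $\Sigma=\sum_j2^{jq}\omega(\Omega_j)<\infty$. A finite sum of distinct terms of a geometric progression is comparable to its largest term, and $r(q/p+1)=q$. Therefore
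$$
 \Sigma\lesssim\int\max_j2^{jq}\one_{\Omega_j^*}\,d\omega
 \lesssim\mathsf A^r\Bigl\|\sum_j2^{jq/p}\one_{\Omega_j}\Bigr\|_p^r\lesssim\mathsf A^r\Sigma^{r/p}.
$$
Thus $\Sigma^{1/q}\lesssim\mathsf A$, and hence $\|b^\#\|_q\lesssim\mathsf A$. With Lemma~\ref{lem:chain}, this proves (i).

It remains to treat $r\le r_*$. The kernel for $\overline m$ is $\overline{K(y,x)}$. Proposition~\ref{prop:nondeg} for $\overline m$, applied at the origin, gives a unit vector $e$ with $K(e,0)\ne0$. Suppose that the essential range of $b$ contains two points $c_1,c_2$ at distance $\delta>0$. Choose bounded sets $F_1,F_2$ of positive measure with $|b-c_l|\le\delta/10$ on $F_l$. By continuity and homogeneity,
$$
 \Bigl|\frac{|x|^{\bN+1}K(x,y)}{K(e,0)}-1\Bigr|\le\frac1{10}
$$
for $y\in F_1\cup F_2$ and all large $x$ in an open cone about $e$. For each such $x$, choose $l$ with $|b(x)-c_l|\ge\delta/2$. Then
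$$\Bigl|\int_{F_l}K_b(x,y)\,d\omega(y)\Bigr|\ge c|x|^{-\bN-1},$$
with $c>0$ independent of $x$. By \eqref{eq:H} and Fatou's lemma, $|x|^{-(\bN+1)r}$ is $\omega$-integrable at infinity in the cone. This forces $r>r_*$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:trunc}]
Proposition~\ref{prop:upper} gives the realization, the upper bounds and the convergence statements. For constant $b$ the commutator vanishes. Proposition~\ref{prop:lower}, applied to a realization or to the truncations, gives necessity and the lower bounds.
\end{proof}

\section{The Dunkl gradient and the constants}\label{sec:last}

\subsection{Identification of the symbol class}

For $b\in L^1_{\rm loc}(d\omega)$, the equation $T_jb=u_j$ means that $\int b\,T_j\phi\,d\omega=-\int u_j\phi\,d\omega$ for all $\phi\in C_c^\infty$. Corollary~\ref{cor:sobolev} follows from Theorem~\ref{thm:main} and the next proposition. The related inequality $\|\nabla b\|_q\lesssim\sum_j\|T_jb\|_q$ is proved in \cite{DHmixed}.

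\begin{proposition}
Let $1<q<\infty$ and $b\in L^1_{\rm loc}(d\omega)$. Then $b\in\dot M^{1,q}$ if and only if $T_jb\in L^q$ for all $j$, and $\|b\|_{\dot M^{1,q}}\approx\sum_j\|T_jb\|_q$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the Dunkl transform of a smooth radial function supported in the unit ball, with $\varphi(0)=1$. Put $\varphi_j=-i\partial_j\varphi$. The kernels $k_s^\varphi$ and $k_s^{\varphi_j}$ vanish for $d(x,y)>s$ \cite[Theorem~1.7]{DHmult}. So $b_s=\T_s^\varphi b$ is well defined and smooth. By Lemma~\ref{lem:schwartz}, $b_s(x)\to b(x)$ as $s\to0$ whenever $Gx$ consists of Lebesgue points.

Suppose that $g\in L^q$ is a Haj\l asz gradient of $b$. Subtract $b(x)$ under the integral sign and use Lemma~\ref{lem:schwartz}. This gives
$$s^{-1}|b_s-b|+|T_jb_s|\lesssim g+\M g\qquad\text{a.e.}$$
By weak compactness, $T_jb\in L^q$ with norm $\lesssim\|g\|_q$.

Conversely, let $u_j=T_jb\in L^q$ and $u=\sum_j|u_j|$. Then
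$$
 T_jb_s=\T_s^\varphi u_j,\qquad\partial_sb_s=\sum_j\T_s^{\varphi_j}u_j.
$$
In particular $|b-b_s|\lesssim s\M u$ almost everywhere. The kernels $s\,\partial_{x_l}k_s^{\varphi_j}$ satisfy the estimates of Lemma~\ref{lem:CZ}. Their truncated integrals are uniformly bounded on $L^2$, because $|\xi|\int_0^\infty|\varphi_j(s\xi)|\,ds\lesssim1$ and $\|\nabla f\|_2\le\|Df\|_2$ (see \cite[(1.2)]{DHmixed}). A weak limit of these integrals is associated with the integrated kernel. Lemma~\ref{lem:CZ} shows that
$$g_1=\sup_{a,\Lambda}|\nabla b_a-\nabla b_\Lambda|\qquad\text{satisfies}\qquad\|g_1\|_q\lesssim\|u\|_q.$$

We claim that $\nabla b_\Lambda\to0$ locally uniformly as $\Lambda\to\infty$. By H\"older's inequality,
$$s|\partial_s\nabla b_s(x)|+|T_jb_s(x)|\lesssim V(x,s)^{-1/q}\|u\|_q.$$
Hence $b_\Lambda-b_\Lambda(0)$ converges in $C^1_{\rm loc}$ to a function $\beta$ with $\beta(0)=0$ and $T_j\beta=0$ for all $j$. The identity $\sum_jx_jT_j\beta=0$ reads
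$$\langle x,\nabla\beta(x)\rangle=-\sum_{\alpha\in R}\frac{\kappa(\alpha)}2\bigl(\beta(x)-\beta(\sigma_\alpha x)\bigr).$$
It implies that $\sum_{\sigma\in G}|\beta(t\sigma x)|^2$ is nonincreasing in $t\ge0$. So $\beta=0$, which proves the claim.

Thus $|\nabla b_s|\le g_1$. For $|x-x'|\le s$, Lemma~\ref{lem:schwartz} gives
$$|\nabla b_s(x)-\nabla b_s(x')|\lesssim\M u(x)\int_s^\infty\frac{s\,dt}{t^2}=\M u(x).$$
Taking $s=|x-y|$, we conclude that a constant multiple of $g_1+\M u$ is a Haj\l asz gradient of $b$.
\end{proof}

\subsection{Dependence on the Dunkl structure}

\begin{proposition}\label{prop:dimension}
Let $G=\mathbb Z_2^N$ and $\kappa\equiv k$. The function $b(x)=\operatorname{sgn}(x_1\cdots x_N)\min_j|x_j|$ has $\Lip(b)=1$, and
$$\liminf_{k\to\infty}\|[M_b,D]\|_{L^2\to L^2}\ge\sqrt N.$$
\end{proposition}

\begin{proof}
Conjugate by the square root of the density of $\omega$, so that all norms are in $L^2(dx)$. Let $\sigma_j$ act on functions by changing the sign of $x_j$, and put $U=\sum_jx_j^{-2}$ and $Z=\sum_jx_j^{-2}\sigma_j$. Let $\mathcal D$ be the space of test functions supported off the coordinate hyperplanes. On $\mathcal D$,
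$$D^2=-\Delta+k^2U-kZ,$$
where $\Delta$ is the ordinary Laplacian. The operators $U$ and $Z$ commute. The operator $W=kU^{1/2}-\frac12U^{-1/2}Z$ acts on each orbit as a symmetric matrix, and $W\ge\frac k2U^{1/2}$ for $k\ge1$. The difference $D^2-W^2=-\Delta-\frac14U^{-1}Z^2$ does not depend on $k$.

For $f\in\mathcal D$, differentiation of $e^{-tD}(D-W)e^{-tW}f$ gives
$$(D-W)f=\int_0^\infty e^{-tD}(D^2-W^2)e^{-tW}f\,dt.$$
The integrand has norm at most $C_f(1+kt)^2e^{-c_fkt}$. Hence $\|(D-W)f\|_2=O(1/k)$.

Fix $\varepsilon>0$. Take a nonzero $G$-invariant $f\in\mathcal D$, supported where $1<|x_1|<\dots<|x_N|<1+\varepsilon$. Then $bf\in\mathcal D$, $Zf=Uf$ and $Z(bf)=-Ubf$. Therefore, as $k\to\infty$,
$$[M_b,D]f\longrightarrow[M_b,W]f=-U^{1/2}bf.$$
On $\supp f$ we have $U^{1/2}|b|\ge\sqrt N/(1+\varepsilon)$. Let $\varepsilon\to0$.
\end{proof}

\end{document}
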